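# Management of vector multi-solitons in inhomogeneous coherently coupled nonlinear Schrödinger systems without the Riccati constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact solitons of coherently coupled nonlinear Schrödinger (CCNLS) systems with a variable nonlinearity are known when the refractive index is parabolic and tied to the nonlinearity by a Riccati constraint. We replace this constraint by an inequality. For any number of components and solitons, we prove that the $L^2$ distance of a beam from the multi-soliton family is at most a constant times the launch error plus the integrated violation of the constraint, as long as this sum is small. The constant does not depend on the modulation, the propagation distance, or the positions and velocities of the solitons. Collisions, bound states and multiple eigenvalues are included, and the linear rate is optimal. In particular, slow kink-like, bell-type and exponential nonlinearities manage multi-solitons over infinite distances with no graded index at all. The conclusion fails for the model with mixed nonlinearities.

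**Keywords:** Coupled nonlinear Schrödinger equations; Vector solitons; Variable nonlinearity; Soliton management; Darboux transformation; Stability.

## 1. Introduction

Modulating the Kerr coefficient along a medium is a basic way to compress and intensify optical solitons [2]. The exact theory of such non-autonomous solitons rests on a similarity transformation to an integrable equation [3]. Babu Mareeswaran, Sakkaravarthi and Kanna [1] developed this theory for two coherently coupled modes. They obtained one- and two-soliton solutions and described their oscillation, compression, tunneling and collisions. Later work added composite similaritons [4] and an $N$-fold transformation for a variable-coefficient system [5], again for integrable choices of the coefficients.

We consider the $m$-component system

$$
iA_z+A_{xx}+v(x,z)A+\gamma(z)\left[2|A|^2A-(A\cdot A)A^*\right]=R. \tag{1}
$$

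Here $A\in\mathbb C^m$, $A\cdot A=\sum_jA_j^2$, the nonlinearity $\gamma$ is positive, and the index profile $v$ is real. The term $R$ stands for any further perturbation and may be set to zero.

For $m=2$, Eq. (1) is model (ii) of [1]. Models (i), (iii) and (vi) of that paper reduce to it under $(A,v)\to(A^*,-v)$, under $A_2\to iA_2$, or under both. The homogeneous system with general $m$ appears in [6,7], and $m=3$ is the integrable spin-1 condensate [8]. The solutions of [1] require $R=0$ and the Riccati constraint

$$
v=\tfrac12F(z)x^2,\qquad F=\frac{\gamma_z^2}{\gamma^2}-\frac{\gamma_{zz}}{2\gamma}=\frac\gamma2\Big(\frac1\gamma\Big)_{zz}. \tag{2}
$$

Rigorous stability results for general multi-solitons likewise concern integrable equations. Following the Bäcklund approach of Mizumachi and Pelinovsky [9], Koch and Tataru [10] proved uniform stability of scalar multi-solitons, multiple eigenvalues included. For the two-component Manakov system, Ling and Su [11] proved $H^N$ stability of $N$-solitons with distinct eigenvalues. Huang, Ling and Su [12] proved asymptotic stability for generic weighted data.

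Outside integrability there is an extensive formal perturbation theory [13]. For a slowly varying potential $v(\varepsilon x)$, one soliton has been followed rigorously over distances of order $\varepsilon^{-1}\log(1/\varepsilon)$ [14,15]. There are also results for a fast collision of two solitons [16] and for double solitons of the modified Korteweg–de Vries equation [17]. The case of $N$ Schrödinger solitons was studied numerically in [18].

Our objective is to remove the constraint (2). With $F$ still defined by (2), we prove that

$$
\operatorname{dist}_{L^2}\big(A(z),\,n\text{-solitons}\big)\le C\left[\text{launch error}+\int_0^z\left(\frac{\|v_{xx}-F\|_{L^\infty_x}}{\gamma^2}+\|R\|_{L^2_x}\right)dz'\right] \tag{3}
$$

whenever the bracket is small. The exact propagation found in [1] for the focusing models is the case $m=2$, $n\le4$, with vanishing bracket. To our knowledge (3) is new even for $m=1$.

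The use of the radiated power as a Lyapunov functional is taken from [10], and the Darboux factors are classical [19,20]. The main new steps are a coercivity estimate for matrix potentials that is uniform in the velocities, and a proof that the index changes the radiated power only through its curvature.

Section 2 gives the transformation, and Section 3 describes the multi-solitons. The theorem is stated and proved in Section 4. Section 5 treats particular modulations, Section 6 discusses collisions and the limits of the result, and Section 7 concludes.

## 2. Transformation to a Perturbed Homogeneous Matrix Model

We assume that $\gamma\in C^2$, that $v,v_x,v_{xx}$ are continuous, and that $v_{xx}$ is bounded in $x$, locally uniformly in $z$. By a solution we mean a function for which $A$, $A_z$, $A_{xx}$ and $x^2A$ are continuous in $z$ with values in $L^2$. Our result is an a priori estimate for all such solutions; for the Cauchy theory with potentials of at most quadratic growth, see [21].

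We apply the similarity transformation of [1,3] without imposing (2):

$$
A=\sqrt\gamma\;q(X,Z)\,e^{-i\gamma_zx^2/(4\gamma)},\qquad X=\gamma x,\qquad Z=\int_0^z\gamma^2dz'. \tag{4}
$$

It preserves the $L^2$ norm. Next, fix Hermitian $d\times d$ matrices with $e_je_k+e_ke_j=2\delta_{jk}I$ and use the standard Clifford embedding $U=2^{-1/2}\sum_jq_je_j$. Since $UU^\dagger+U^\dagger U=|q|^2I$ and $2U^2=(q\cdot q)I$, Eq. (1) becomes

$$
U_Z=i\left(U_{XX}+2UU^\dagger U\right)+iWU+r,\qquad W=\frac{v-Fx^2/2}{\gamma^2}, \tag{5}
$$

where $r$ is the transform of $-iR/\gamma^2$.

We write $|\cdot|$ for the Frobenius norm and $\|\cdot\|$ for the $L^2$ norm. Then $\|U\|=\sqrt{d/2}\,\|A\|$, and

$$
\int\|W_{XX}\|_\infty\,dZ=\int\frac{\|v_{xx}-F\|_\infty}{\gamma^2}\,dz,\qquad \int\|r\|\,dZ=\sqrt{d/2}\int\|R\|\,dz. \tag{6}
$$

The field $U$ takes values in $\mathcal J=\operatorname{span}_{\mathbb C}(e_1,\dots,e_m)$. We use only that $\mathcal J$ is a complex subspace closed under $U\mapsto UU^\dagger U$. The proof therefore also covers the full matrix equation and the $m$-component Manakov system, for which $\mathcal J$ consists of the matrices supported on the first row. Below, $L^2$ means all $d\times d$ matrix potentials, and $L^2(\mathcal J)$ those with values in $\mathcal J$.

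## 3. Inhomogeneous Bright Multi-solitons

### 3.1 The Jost matrix

Put

$$
\sigma=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad P_\pm=\frac{I\pm\sigma}2,\quad Q_U=\begin{pmatrix}0&U\\-U^\dagger&0\end{pmatrix},\quad L_U(\lambda)=-i\lambda\sigma+Q_U .
$$

The off-diagonal part of a block matrix is $M^o=(M-\sigma M\sigma)/2$. It satisfies

$$
(M^{-1})^o=-M^{-1}M^o\,\sigma M^{-1}\sigma. \tag{7}
$$

For $U\in L^2$ and $\lambda$ in the upper half-plane $\mathbb C_+$, the Jost matrix $M_U(X,\lambda)$ is the bounded solution of

$$
M_X=L_UM+i\lambda M\sigma,\qquad MP_\pm\to P_\pm\quad(X\to\mp\infty). \tag{8}
$$

Its determinant $a_U(\lambda)$ does not depend on $X$. The zeros of $a_U$, counted with multiplicity, are called the eigenvalues of $U$.

Fix $\eta>0$ and let $h_U=e^{-\eta|\cdot|}*|U|$. This function tends to zero at infinity, and $\|h_U\|+\|h_U\|_\infty\le C\|U\|$. The following standard facts are proved in the Appendix.

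**Lemma 1.** *The Jost matrix exists, is unique, and is holomorphic in $\lambda$. For $U,U'$ in a bounded subset of $L^2$, uniformly in $X$ and in $\operatorname{Im}\lambda\ge\eta$,*

$$
\begin{aligned}
|M_U-I|&\le C\|U\|,& |M_U-M_{U'}|&\le C\|U-U'\|,\\
|M_U^o|&\le Ch_U,& |M_U^o-M_{U'}^o|&\le C\big(h_{U-U'}+\|U-U'\|h_{U'}\big).
\end{aligned} \tag{9}
$$

*The same bounds hold for $\partial_\lambda M$ in place of $M-I$. If $U^\dagger$ is replaced by an independent variable $\tilde U$, then $M$ is entire in $(U,\tilde U)$ and bounded on bounded sets, with the same uniformity. Where $a\neq0$,*

$$
\frac{\delta a}{a}=\int\operatorname{tr}(P\,\delta Q)\,dX,\qquad P=MP_+M^{-1}. \tag{10}
$$

Note that $P_X=[L_U,P]$ and that $P\to P_+$ as $X\to\pm\infty$.

### 3.2 Removal and addition of solitons

For $\mu=\xi+iy\in\mathbb C_+$ and a rank-one orthogonal projection $\Pi(X)$, the Darboux factor is

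$$
b(\lambda)=I-\frac{2iy}{\lambda-\mu^*}\Pi,\qquad b(\lambda)^{-1}=I+\frac{2iy}{\lambda-\mu}\Pi=b(\lambda^*)^\dagger. \tag{11}
$$

Its determinant is $(\lambda-\mu)/(\lambda-\mu^*)$. A superscript $(1)$ will denote the coefficient of $1/\lambda$ at infinity.

**Lemma 2.** *Let $\lambda_1,\dots,\lambda_n$ be eigenvalues of $U$, repeated at most according to multiplicity. There are $V,S\in L^2$ such that*

$$
M_U=BM_V=NM_S. \tag{12}
$$

*Here $B$ and $M_S$ are each a product of $n$ factors (11), one for each $\lambda_j$, and $N$ is holomorphic in $\mathbb C_+$ with $\det N=a_V$. Moreover,*

$$
\|U\|^2-\|V\|^2=\|S\|^2=4\sum_{j=1}^n\operatorname{Im}\lambda_j,\qquad Q_U-Q_V=i[\sigma,B^{(1)}],\qquad Q_S=i[\sigma,M_S^{(1)}]. \tag{13}
$$

*Proof.* Let two potentials be related by $Q^\sharp-Q^\flat=2y[\sigma,\Pi]=i[\sigma,b^{(1)}]$. Put $\Theta=[[\sigma,\Pi],\Pi]=\sigma\Pi+\Pi\sigma-2\Pi\sigma\Pi$. The two equations

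$$
\Pi_X=[-i\xi\sigma+Q^\sharp,\Pi]-y\Theta,\qquad \Pi_X=[-i\xi\sigma+Q^\flat,\Pi]+y\Theta
$$

are then equivalent. The first holds when $\Pi$ projects onto a solution of $\phi_X=L^\sharp(\mu^*)\phi$. The second holds when $\Pi$ projects onto a solution of $\psi_X=L^\flat(\mu)\psi$. Either one gives

$$
b_X=L^\sharp b-bL^\flat,\qquad |U^\sharp|^2-|U^\flat|^2=2y\,(\operatorname{tr}\sigma\Pi)_X. \tag{14}
$$

For the first identity, compare the values at infinity and the residues at $\mu^*$. For the second, use $U^\flat=U^\sharp-4y\Pi_{12}$ and $(\operatorname{tr}\sigma\Pi)_X=4\operatorname{Re}\operatorname{tr}(U^\sharp\Pi_{21})-8y|\Pi_{12}|^2$.

If in addition

$$
\Pi P_\pm\to0\qquad(X\to\mp\infty), \tag{15}
$$

then $\operatorname{tr}\sigma\Pi$ runs from $-1$ to $1$, so $\|U^\sharp\|^2-\|U^\flat\|^2=4y$.

*Left factorization.* Take $U^\sharp=U$ and $\mu=\lambda_1$. Choose a solution $\phi\ne0$ with $\phi^\dagger M_U(\mu)=0$ at $X=0$. Since $\phi^\dagger M_U(\mu)e^{-i\mu\sigma X}$ is constant, $\Pi M_U(\mu)=0$ for all $X$. Together with (8), this gives (15). The matrix $b^{-1}M_U$ is holomorphic in $\mathbb C_+$ and solves (8) for $U^\flat$, so it equals $M_{U^\flat}$. Repeating the step $n$ times produces $B$ and $V$.

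*Right factorization.* Start from $N_0=M_U$ and $S_0=0$. Suppose that $N_k$ is holomorphic in $\mathbb C_+$ and satisfies

$$
\partial_XN_k=L_UN_k-N_kL_{S_k},\qquad P_\pm N_k\to P_\pm\quad(X\to\mp\infty),
$$

with limits locally uniform in $\lambda$. For $k=0$ this follows from (8) and (9).

Take $U^\flat=S_k$ and $\mu=\lambda_{k+1}$, which is a zero of $\det N_k$. Choose a solution $\psi\neq0$ with $N_k(\mu)\psi=0$ at $X=0$. Then $N_k(\mu)\psi$ solves a linear equation with zero data, so $N_k(\mu)\Pi=0$ for all $X$. The limits of $N_k$ give $P_\pm\Pi\to0$, which is the adjoint of (15).

Set $S_{k+1}=U^\sharp$ and $N_{k+1}=N_kb^{-1}$. The hypotheses are reproduced, with the limits near $\mu$ following from the maximum principle. By (14) and (15), the product of the $n$ factors solves (8) for $S=S_n$, so it is $M_S$. Summing over the steps gives (13), and taking determinants in (12) gives $\det N=a_V$. ∎

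### 3.3 The soliton family and the radiated power

By (13), the imaginary parts of the eigenvalues have a finite sum. Order them as $y_1\ge y_2\ge\cdots$, padding with zeros if necessary. Fix $n$ and define

$$
Y_k=y_1+\dots+y_k,\qquad f(U)=\|U\|^2-4Y_n(U)\ge0. \tag{16}
$$

Thus $f$ is the power not carried by the $n$ largest solitons.

We call $U$ an **$n$-soliton**, with amplitudes $y_1,\dots,y_n$, if $y_n>0$ and $f(U)=0$. The potential $S$ of Lemma 2 is an $n$-soliton. An **inhomogeneous $n$-soliton at $z$** is the image under (4) of an $n$-soliton in $L^2(\mathcal J)$.

Since $f=0$ means $V=0$ in (12), these are the usual reflectionless potentials of the dressing method [19,20]. For distinct eigenvalues they read

$$
S=-2i\,(\Psi\mathcal G^{-1}\Psi^\dagger)_{12},\qquad \Psi=(\psi_1,\dots,\psi_n),\quad \psi_j=e^{-i\lambda_j\sigma X}c_j,\quad \mathcal G_{jk}=\frac{\psi_j^\dagger\psi_k}{\lambda_k-\lambda_j^*},
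$$

with constant vectors $c_j$ such that $P_\pm c_j\neq0$. Our definition includes multiple eigenvalues as well.

### 3.4 Distance from the soliton family

Fix $K$ and let

$$
\mathcal N=\{U\in L^2:\ \|U\|\le K,\ \ y_n(U)\ge2\eta,\ \ f(U)\le f_0\}.
$$

From now on, constants depend only on $d,n,\eta,K$ unless indicated. We take $f_0$ so small that $\|V\|^2\le f_0$ implies $|M_V-I|\le\frac12$ and $|a_V|\ge\frac12$ for $\operatorname{Im}\lambda\ge\eta$. The real parts of the eigenvalues are unrestricted.

**Lemma 3.** *Let $U\in\mathcal N$, and apply Lemma 2 to the $n$ eigenvalues with largest imaginary parts. Then $\|U-S\|\le C\sqrt{f(U)}$.*

*Proof.* Let $\Gamma$ be the boundary of the union of the discs of radius $\eta$ about the $\lambda_j$. Its length is at most $2\pi n\eta$, and $B^{\pm1}$ and $M_S^{\pm1}$ are bounded by $C$ on it.

Consider the rational function $E=M_SB^{-1}$. By (13),

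$$
Q_S-Q_U+Q_V=i[\sigma,E^{(1)}]. \tag{17}
$$

The coefficient $E^{(1)}$ is the sum of all residues of $E$. By (11), the residues in the lower half-plane are the adjoints of the residues of $E^{-1}$ in the upper half-plane.

The functions $N=BM_VM_S^{-1}$ and $N^{-1}$ are holomorphic on the discs, because $\det N=a_V\ne0$ there. Subtracting them from $E^{-1}$ and $E$ respectively, we obtain

$$
E^{(1)}=\frac1{2\pi i}\oint_\Gamma M_S(I-M_V^{-1})B^{-1}d\lambda+\left[\frac1{2\pi i}\oint_\Gamma B(I-M_V)M_S^{-1}d\lambda\right]^\dagger .
$$

Every term in the off-diagonal part of a product contains an off-diagonal factor. Using (7), (9) and $B=M_UM_V^{-1}$, we find

$$
|(E^{(1)})^o|\le Ch_V+C\|V\|\,(h_U+h_V+h_S).
$$

Take $L^2$ norms in (17) and use $\|V\|^2=f(U)$. ∎

## 4. Multi-soliton Management without the Riccati Constraint

**Theorem.** *Fix $m$, the matrices $e_j$, an integer $n\ge1$, and $0<y_-\le y_+$. There is a constant $C$, and for each $\tau>0$ a number $\Delta_0>0$, both independent of $\gamma$, $v$ and $R$, with the following property.*

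*Let $A$ solve (1) on $[0,z]$. Let $A^{\rm s}_0$ be an inhomogeneous $n$-soliton at $0$ with amplitudes in $[y_-,y_+]$. Suppose that*

$$
\Delta(z):=\|A(\cdot,0)-A_0^{\rm s}\|+\int_0^z\left(\frac{\|v_{xx}-F\|_\infty}{\gamma^2}+\|R\|\right)dz'\le\Delta_0. \tag{18}
$$

*Then there is an inhomogeneous $n$-soliton $A^{\rm s}$ at $z$ with*

$$
\|A(\cdot,z)-A^{\rm s}\|\le C\Delta(z), \tag{19}
$$

*and each ordered amplitude of $A^{\rm s}$ differs from the corresponding amplitude of $A_0^{\rm s}$ by at most $\tau$.*

### 4.1 Response of the eigenvalues to the index profile

**Lemma 4.** *Let $U_*\in\mathcal N$ and $0<g\le\eta$. Suppose that $k=n$, or that $1\le k<n$ and $y_k(U_*)-y_{k+1}(U_*)\ge2g$. There are $\rho_g\in(0,1]$ and $C_g$ such that the following hold on the ball $\|U-U_*\|<\rho_g$.*

*(a) The functions $y_1,\dots,y_n$ are continuous, and $y_n(U)\ge y_n(U_*)-g/2$. The function $Y_k$ is smooth, and its derivatives of orders one to three are bounded by $C_g$.*

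*(b) If $U\in H^2$, then $DY_k(U)[\,i(U_{XX}+2UU^\dagger U)\,]=0$.*

*(c) If $U\in L^2(\mathcal J)$, then $DY_k(U)$ vanishes on $L^2(\mathcal J^\perp)$.*

*(d) There are real functions $w_U$ with $\|w_U\|_{L^1}\le C_g$ and $\|w_U-w_{U'}\|_{L^1}\le C_g\|U-U'\|$ such that*

$$
DY_k(U)[i\varphi U]=\frac12\int\varphi_{XX}\,w_U\,dX \tag{20}
$$

*for every real $\varphi\in C^2$ with $\varphi_{XX}$ bounded and $\varphi U\in L^2$.*

*Proof.* (a) Let $\lambda_1,\dots,\lambda_n$ be the leading eigenvalues of $U_*$. By (12),

$$
a_{U_*}=a_V\prod_j\frac{\lambda-\lambda_j}{\lambda-\lambda_j^*}.
$$

Hence $|a_{U_*}|\ge c_g>0$ at all points with $\operatorname{Im}\lambda\ge\eta$ and distance at least $g/2$ from the $\lambda_j$. By Lemma 1, $|a-a_{U_*}|\le c_g/2$ at these points for all potentials in a ball of uniform radius. This remains true when $\tilde U$ is independent of $U$.

By Rouché's theorem, $a_U$ has exactly $n$ zeros in $\operatorname{Im}\lambda\ge\eta$. They vary continuously and stay in the union of the discs of radius $g/2$ about the $\lambda_j$.

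Let $\Gamma$ bound the union of the discs of radius $g$ about $\lambda_1,\dots,\lambda_k$. By the gap assumption, it encloses exactly the $k$ leading eigenvalues of $U$, and $|a_U|\ge c_g/2$ on it. Writing $\langle\,\cdot\,\rangle=\frac1{2\pi i}\oint_\Gamma\cdot\;d\lambda$, we have

$$
Y_k=\operatorname{Im}\Big\langle\frac{\lambda\,\partial_\lambda a}{a}\Big\rangle,\qquad \delta Y_k=-\operatorname{Im}\Big\langle\frac{\delta a}a\Big\rangle=-\operatorname{Im}\int\langle\operatorname{tr}P\,\delta Q\rangle\,dX. \tag{21}
$$

Cauchy's estimates in $(U,\tilde U)$ give the derivative bounds on a smaller ball. Also $|M^{-1}|\le C_g$ on $\Gamma$. By (7), $(M^{-1})^o$ obeys the same bounds there as $M^o$ does in (9).

(b) This variation has the Lax form $\delta Q=T_X-[L_U,T]$, with $T=2\lambda L_U+i\sigma(Q_X-Q^2)$. Hence $\operatorname{tr}P\,\delta Q=(\operatorname{tr}PT)_X$. The limits of $\operatorname{tr}PT$ at $\pm\infty$ are equal, so (21) vanishes.

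(c) Let $\mathfrak p$ consist of the off-diagonal matrices with upper block in $\mathcal J$ and lower block in $\mathcal J^\dagger$. Let $\mathfrak k$ consist of the block-diagonal matrices $H$ with $[H,\mathfrak p]\subset\mathfrak p$.

By polarization, $\mathcal J$ is closed under $U_1U_2^\dagger U_3+U_3U_2^\dagger U_1$. This says that $[\mathfrak p,\mathfrak p]\subset\mathfrak k$. Thus $\mathfrak g=\mathfrak k\oplus\mathfrak p$ is a Lie algebra, closed under $\dagger$ and containing $L_U$ and $P_+$.

The component $P^\perp$ of $P$ orthogonal to $\mathfrak g$ therefore solves $P^\perp_X=[L_U,P^\perp]$ and tends to zero at both ends. The matrix $\Xi=M^{-1}P^\perp M$ also tends to zero at both ends, and it solves $\Xi_X=-i\lambda[\sigma,\Xi]$. Each block of $\Xi$ is a constant or a pure exponential, so $\Xi=0$. Hence $P^o\in\mathfrak p$, and $\operatorname{tr}P\,\delta Q=0$ whenever $\delta U\in\mathcal J^\perp$.

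(d) Write $\dot M=\partial_\lambda M$ and define

$$
\nu(X)=\langle\operatorname{tr}P_+M^{-1}\dot M\rangle,\qquad w_U=\operatorname{Im}\nu .
$$

Differentiating (8) in $\lambda$ gives $\partial_X\operatorname{tr}(P_+M^{-1}\dot M)=-i(\operatorname{tr}\sigma P-d)$. Thus $\nu_X=-i\langle\operatorname{tr}\sigma P\rangle$.

For $\delta U=i\varphi U$ we have $\delta Q=\frac i2\varphi[\sigma,Q]$, so $\operatorname{tr}P\,\delta Q=\frac i2\varphi\,(\operatorname{tr}\sigma P)_X$. Equation (21) becomes $\delta Y_k=\frac12\int\varphi\,\partial_X^2w_U\,dX$. This proves (20) for compactly supported $\varphi$.

To estimate $w$, fix $X$ and put $h=h_U(X)+h_{U'}(X)$. Suppose first that $h$ is below a small constant $c'_g$. Then $M_{11}^{-1}$ is bounded on $\Gamma$ for both potentials, and

$$
\operatorname{tr}P_+M^{-1}\dot M=\partial_\lambda\log\det M_{11}+\operatorname{tr}\left[(M^{-1})_{12}\big(\dot M_{21}-M_{21}M_{11}^{-1}\dot M_{11}\big)\right].
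$$

By the argument principle, the first term contributes an integer to $\nu$, and so contributes nothing to $w$. The second term contains two off-diagonal factors. Hence (9) gives

$$
|w_U|\le C_gh^2,\qquad |w_U-w_{U'}|\le C_g\,h\,\big(h_{U-U'}+\|U-U'\|\,h\big). \tag{22}
$$

If instead $h\ge c'_g$, then (22) follows from the cruder bounds $|w_U|\le C_g$ and $|w_U-w_{U'}|\le C_g\|U-U'\|$. Integrating (22) proves both $L^1$ estimates.

For general $\varphi$, apply (20) to $\varphi(X)\chi(X/l)$, where $\chi$ is a smooth cutoff equal to one near zero. Since $|\varphi|\le C(1+X^2)$ and $|\varphi_X|\le C(1+|X|)$, the second derivatives are bounded uniformly in $l\ge1$. Let $l\to\infty$ and use dominated convergence. ∎

Now take $k=n$, $g=\eta$ and $U_*=U\in\mathcal N$. Decrease $f_0$ so that the soliton $S$ of Lemma 3 lies in the ball of Lemma 4.

Since $S$ minimizes $f$, we have $Df(S)=0$. Variations $i\varphi S$ do not change the norm to first order, so (20) shows that $w_S$ is affine. It is also integrable, so $w_S=0$. Lemma 3 and parts (a) and (d) of Lemma 4 now give the key estimate

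$$
\|Df(U)\|+\|w_U\|_{L^1}\le C\sqrt{f(U)}\qquad(U\in\mathcal N). \tag{23}
$$

### 4.2 Control of the radiation and of the amplitudes

We call a continuous, piecewise $C^1$ path $U(t)$ in $L^2$ *admissible* if each piece is of one of two kinds:

- a solution of (5), for which we put $\kappa=\|W_{XX}\|_\infty+\|r\|$;
- a straight segment, for which we put $\kappa=\|U_t\|$.

Its *cost* is $\Lambda=\int\kappa\,dt$. We now fix $\eta=y_-/4$ and $K=2\sqrt{ny_+}+2$.

**Lemma 5.** *For $0<\tau\le\eta$ there is $\Lambda_0>0$ with the following property. Suppose an admissible path starts at an $n$-soliton with amplitudes in $[y_-,y_+]$ and has cost $\Lambda\le\Lambda_0$. Then along the whole path*

$$
\|U\|\le K-1,\qquad \sqrt f\le C\Lambda,\qquad |y_j(t)-y_j(0)|\le\tau\quad(1\le j\le n), \tag{24}
$$

*with $C$ independent of $\tau$.*

*Proof.* Consider an initial interval on which the path stays in $\mathcal N$. The norm changes by at most $\Lambda$, which gives the first bound when $\Lambda_0\le1$.

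By Lemma 4(b), (20) and (23), we have $|df/dt|\le C\kappa\sqrt f$. Integrate the resulting inequality for $\sqrt{f+\epsilon}$ and let $\epsilon\downarrow0$. This gives the second bound.

The individual amplitudes need not be Lipschitz where eigenvalues meet, so the third bound requires a different argument. Put $g=\tau/(4n(n+1))$. Fix a time $t_1$ and set

$$
s_j=y_j(t_1)-2gj,\qquad \Phi(t)=\max_{0\le k\le n}\Big(Y_k(t)-\sum_{j\le k}s_j\Big),\qquad Y_0=0.
$$

Suppose that an index $0<k<n$ attains the maximum at time $t$. Comparison with $k-1$ and $k+1$ gives $y_k\ge s_k$ and $y_{k+1}\le s_{k+1}$. Hence $y_k-y_{k+1}\ge2g$.

Lemma 4 therefore applies to every maximizing index $k\geq 1$, and gives $|dY_k/dt|\le C_g\kappa$ at that time. By continuity, the other indices do not affect $\Phi$ near $t$. Thus $\Phi$ is locally Lipschitz, with $|\Phi'|\le C_g\kappa$ almost everywhere.

Since $\Phi(t_1)=gn(n+1)=\tau/4$, for every $k$ and every time $t_2$ we obtain

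$$
Y_k(t_2)-Y_k(t_1)\le\Phi(t_2)\le\tau/4+C_g\Lambda .
$$

Interchange $t_1$ and $t_2$, and take differences in $k$. This gives $|y_j(t_2)-y_j(t_1)|\le\tau/2+2C_g\Lambda$, which is at most $\tau$ for small $\Lambda_0$.

For small $\Lambda_0$, the bounds (24) imply $\|U\|\le K-1$, $y_n\ge3\eta$ and $f\le f_0/2$. These quantities are continuous in a uniform neighbourhood of $\mathcal N$, by Lemma 4(a). The path therefore cannot leave $\mathcal N$. ∎

### 4.3 Return to the vector model

The soliton of Lemma 3 need not take values in $\mathcal J$. The next lemma corrects this.

**Lemma 6.** *Let $U\in L^2(\mathcal J)$ satisfy $\|U\|\le K-1$ and $y_n\ge3\eta$. If $f(U)$ is below a small constant, there is an $n$-soliton $S\in L^2(\mathcal J)$ with $\|U-S\|\le C\sqrt{f(U)}$.*

*Proof.* Put $U_0=U$. Given $U_j\in\mathcal N\cap L^2(\mathcal J)$, let $S_j$ be its soliton from Lemma 3. Let $U_{j+1}$ be the orthogonal projection of $S_j$ onto $L^2(\mathcal J)$. Both $\|U_{j+1}-U_j\|$ and $\|U_{j+1}-S_j\|$ are at most $\|U_j-S_j\|\le C\sqrt{f(U_j)}$.

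Consider $p(t)=f(S_j+t(U_{j+1}-S_j))$. We have $p(0)=p'(0)=0$, because $S_j$ minimizes $f$. We also have $p'(1)=0$ by Lemma 4(c), because $U_{j+1}-S_j$ is orthogonal to $L^2(\mathcal J)$. Hence

$$
f(U_{j+1})=p(1)\le\sup_{[0,1]}|p'''|\le Cf(U_j)^{3/2}\le\tfrac14f(U_j).
$$

The steps decrease geometrically. All $U_j$ thus remain within $C\sqrt{f(U)}<\rho_\eta$ of $U$, and so remain in $\mathcal N$. Their limit lies in $L^2(\mathcal J)$ and has $f=0$ and $y_n\ge2\eta$. ∎

*Proof of the Theorem.* We may assume $\tau\le\eta$. Join the transform of $A_0^{\rm s}$ to $U(0)$ by a segment, and then follow (5) up to $Z(z)$. By (6), this path has cost at most $C\Delta(z)$.

Lemmas 5 and 6 give an $n$-soliton $S\in L^2(\mathcal J)$ with $\|U(Z)-S\|\le C\Delta(z)$. Undoing (4) gives (19).

Finally, append the segment from $U(Z)$ to $S$. The total cost is still at most a constant times $\Delta(z)$. For small $\Delta_0$, Lemma 5 then gives the statement about the amplitudes. ∎

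## 5. Nature and Impact of the Modulations

In this section $R=0$, and the launch error $\Delta(0)$ is at most $\Delta_0/2$. For a medium with no graded index, $v=0$, and a nonlinearity $\gamma(z)=G(\varepsilon z)$, Eq. (18) reads

$$
\Delta(z)=\Delta(0)+\frac\varepsilon2\int_0^{\varepsilon z}\frac1G\left|\Big(\frac1G\Big)''\right|ds. \tag{25}
$$

### 5.1 Compression and tunneling: kink-like and bell-type nonlinearities

Let $G=\gamma_0+\gamma_1\tanh(s-s_0)$ or $G=\gamma_0+\gamma_1\operatorname{sech}(s-s_0)$, with $\gamma_0>|\gamma_1|$. The integrand in (25) is integrable on the whole line.

For small $\varepsilon$, the beam therefore stays within $C(\Delta(0)+\varepsilon)$ of an inhomogeneous $n$-soliton **for all $z\ge0$**, where $C$ now also depends on $\gamma_0$ and $\gamma_1$. By (4), the soliton widths scale as $1/\gamma$ and the intensities as $\gamma$. For an exact launch, the radiated power is $O(\varepsilon^2)$. The compression and tunneling found in [1] thus need no matching index profile, and the compression ratio may be any prescribed number.

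### 5.2 Unbounded compression: exponential nonlinearity

Let $G=\gamma_0+\gamma_1e^{s}$, with $\gamma_0,\gamma_1>0$. The integral in (25) again converges, so the same bound holds for all $z\ge0$. The soliton widths tend to zero, while the radiated power after an exact launch remains $O(\varepsilon^2)$.

### 5.3 Periodic nonlinearities and non-parabolic index profiles

Let $G$ be a positive periodic $C^2$ function, such as the elliptic profiles of [1] with $\gamma_0>|\gamma_1|$. Let $v=\mathcal V(\varepsilon x,z)$, where the second derivative of $\mathcal V$ in its first variable is bounded. The dependence of $\mathcal V$ on $z$ may be arbitrarily fast.

Then $\Delta(z)\le\Delta(0)+C\varepsilon^2z$, so the multi-soliton persists up to $z=c\,\varepsilon^{-2}$. For constant $G$, this goes beyond the range $\varepsilon^{-1}\log(1/\varepsilon)$ of [15] and allows any number of solitons. Within its shorter range, [15] gives a smaller error for one scalar soliton and also determines its trajectory.

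## 6. Collisions, Bound States and Limits of the Result

### 6.1 Incoherently and coherently coupled solitons

For $m=2$, take Pauli matrices for $e_1$ and $e_2$. It is well known that the circular components $q_\pm=q_1\pm iq_2$ obey separate scalar equations [22].

An incoherently coupled soliton of [1] occupies one circular component and has $n=1$. A coherently coupled soliton occupies both, with the same eigenvalue, and has $n=2$. The three types of collision in [1] have $n=2,3,4$, and its bound states have eigenvalues with equal real parts. Multiple eigenvalues are therefore unavoidable in this problem.

The theorem covers all these cases, however many collisions the index profile produces. The power attached to the $j$-th eigenvalue is $8y_j/d$, and it changes by at most $8\tau/d$. In [1], the rise of the peak intensities under a kink-like nonlinearity is described as making an elastic collision inelastic. This rise is the common rescaling (4), and under (2) it transfers no power between eigenvalues.

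One cannot ask a coherently coupled soliton to stay rigid. With $W=0$, multiplying $q_\pm$ by $e^{\pm i\epsilon X}$ makes its two constituents separate. This is why (19) measures the distance from the whole $n$-soliton family.

### 6.2 Optimality of the linear rate

Take $m=2$, $\gamma=1$, $R=0$, and a smooth profile $v(x)$ whose derivatives of order at least two are bounded. Launch $q_-=0$ and $q_+=u_0=\sqrt2\operatorname{sech}x$. Then, in $L^2$,

$$
q_+(z)=u_0+iz(1+v)u_0+o(z).
$$

Near $u_0$, the one-solitons form a smooth manifold. Its real tangent space is spanned by $u_0'$, $(xu_0)'$, $iu_0$ and $ixu_0$, and it contains $ivu_0$ only when $v$ is affine.

For every other such $v$, the distance from the family is at least $cz$ for small $z$, while $\Delta(z)=z\|v_{xx}\|_\infty$. The right side of (19) therefore cannot be replaced by $o(\Delta)$.

### 6.3 Failure for mixed nonlinearities

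Consider model (iv) of [1] with $\gamma=1$ and $v=0$. The fields $u_\pm=A_1\pm iA_2$ satisfy

$$
i\partial_zu_\pm+\partial_x^2u_\pm+u_\pm^2u_\mp^*=0 .
$$

For $\alpha,\beta>0$, substitution verifies the solution

$$
u_+=\frac{\sqrt2(\alpha+\beta)e^{\alpha x+i\alpha^2z}}{1+e^{(\alpha+\beta)x+i(\alpha^2-\beta^2)z}},\qquad u_-^*=\frac{\sqrt2(\alpha+\beta)e^{\beta x-i\beta^2z}}{1+e^{(\alpha+\beta)x+i(\alpha^2-\beta^2)z}} .
$$

As $\beta\to\alpha$, the input converges in $L^2$ to the soliton $A_1=\sqrt2\,\alpha\operatorname{sech}\alpha x$, $A_2=0$. Yet for $\beta\ne\alpha$ the solution is singular at $x=0$, $z=\pi/|\alpha^2-\beta^2|$.

This is the solution of Ablowitz and Musslimani [23], which Genoud [24] used to prove instability for the nonlocal Schrödinger equation. It shows that the theorem does not extend to the mixed model. It also shows that stability does not follow from integrability alone, contrary to a remark in [1].

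## 7. Conclusion

We have shown that soliton management in focusing CCNLS systems does not require the Riccati constraint. It is enough that the launch error and the integrated defect $\int\gamma^{-2}\|v_{xx}-F\|_\infty\,dz$ are small. The beam then stays close to the multi-soliton family at the optimal linear rate, and each soliton nearly keeps its power. This holds for any number of components and solitons, through collisions and in bound states.

The theorem does not determine the positions, velocities, phases or polarizations of the nearby multi-soliton. Deriving equations of motion for these parameters over the same distances is a natural next problem.

## Appendix: Proof of Lemma 1

For the first block column, problem (8) is equivalent to

$$
M_{11}(X)=I+\int_{-\infty}^XUM_{21}\,ds,\qquad M_{21}(X)=-\int_{-\infty}^Xe^{2i\lambda(X-s)}\,\tilde UM_{11}\,ds, \tag{A1}
$$

where $\tilde U=U^\dagger$. Let $\operatorname{Im}\lambda\ge\eta/2$ and insert the second equation into the first. The $j$-th term of the resulting Volterra series is bounded by

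$$
\frac{\sqrt d}{j!}\left(\int|U|\,h_{\tilde U}\,dX\right)^j\le\frac{\sqrt d}{j!}\left(\frac2\eta\|U\|\,\|\tilde U\|\right)^j .
$$

This proves existence, uniqueness, holomorphy in $(\lambda,U,\tilde U)$ and boundedness on bounded sets. Cauchy's estimates in $(U,\tilde U)$ give the first line of (9). The second equation of (A1) then gives the second line. The other block column is treated in the same way from $+\infty$. Cauchy's formula on discs of radius $\eta/2$ gives the bounds for $\partial_\lambda M$.

For (10), vary (8) to obtain

$$
(M^{-1}\delta M)_X=-i\lambda[\sigma,M^{-1}\delta M]+M^{-1}\delta Q\,M .
$$

Hence $\partial_X\operatorname{tr}(P_+M^{-1}\delta M)=\operatorname{tr}(P\,\delta Q)$.

The off-diagonal blocks of $M$ and $\delta M$ tend to zero at both ends. At $-\infty$ we also have $\delta M_{11}\to0$, so $\operatorname{tr}(P_+M^{-1}\delta M)\to0$. At $+\infty$ we have $M\to\operatorname{diag}(M_{11}(+\infty),I)$, so $a=\det M_{11}(+\infty)$ and the same trace tends to $\delta a/a$. Integration in $X$ gives (10). ∎
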